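# Adequacy for Statistical Probabilistic Programming by Finite Unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Vákár, Kammar and Staton that ω-quasi-Borel spaces form an adequate model of SFPC, a higher-order language with recursive types, continuous sampling and unbounded scores. The established proofs of such theorems construct a logical relation that solves a recursive equation of mixed variance. We show that this equation need not be solved. We unfold recursive types to a fixed depth, where the relation is defined by ordinary induction, and compensate by truncating the denotations of two term formers. The depth tends to infinity only at the end, in an inequality between numbers. The proof covers open terms, and it also equates denotation with evaluation at every type.

## 1 Introduction

A statistical probabilistic program describes a measure by drawing random numbers and reweighting each run according to observed data. A denotational model lets us compare such programs by calculation, and an adequacy theorem guarantees that execution respects the result. Vákár, Kammar and Staton [2019] built a model in ω-quasi-Borel spaces for their language SFPC, which has recursive types of arbitrary variance. We give a new proof of their main theorem.

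**Theorem (4.7: Adequacy).** *Let $\Gamma\vdash t,s:\tau$ be SFPC terms. If $⟦t⟧\le⟦s⟧$, then $t$ is below $s$ in the contextual preorder. In particular, terms with equal denotations are contextually equivalent.*

### 1.1 The Difficulty with Recursive Types

A direct induction shows that evaluation never produces more weight than the denotation predicts. The converse is harder, because a denotation can satisfy every evaluation equation and still be too large. For a loop that scores $2$ on each iteration, the equations say only that its weight $z$ satisfies $z=2z$, and we must exclude $z=\infty$.

For simple types, one follows Plotkin [1977] and defines a relation between denotations and programs by induction on types. At a recursive type, the relation should agree with the relation at the unfolded type. This requirement is circular, and it is not monotone when the type recurs to the left of an arrow.

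The standard remedy is due to Pitts [1996], and the original proof uses a variant of it. One forms a complete lattice of relations closed under limits and checks that the type formers act on it. One then separates positive from negative occurrences and takes a fixed point in pairs of relations. Finally, one shows that the two components coincide.

### 1.2 Summary of the Proof

We use the relation $R_n$ obtained by unfolding recursive types $n$ times and relating nothing beyond that depth. It is the familiar relation for simple types, and it fails to be invariant in only one way: $\mathrm{roll}$ takes $R_n$ to $R_{n+1}$, and $\mathrm{unroll}$ takes $R_{n+1}$ to $R_n$.

The model has partial maps $p_n$ that discard everything beyond depth $n$. They carry $R_n$ into $R_{n+1}$ and $R_{n+1}$ into $R_n$. So if we insert $p_n$ after each $\mathrm{roll}$ and before each $\mathrm{unroll}$, both operations preserve $R_n$. The argument for simple types then applies to the modified denotation $⟦t⟧_n$. For a program of real type and a Borel function $k\ge0$, it gives

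$$⟦t⟧_n(k)\ \le\ \int k\,\mathrm d(t{\Downarrow}).$$

The right side does not depend on $n$, and the left side increases to $⟦t⟧(k)$.

### 1.3 Summary

We take from Vákár et al. the constructions that the statement of the theorem presupposes: the language, its evaluation kernel and its model (§2). We assume none of their lemmas relating these. Our argument has three parts:

1. the truncated denotations converge to the true one (§3);
2. evaluation is bounded by the denotation (§4.2);
3. each truncated denotation is bounded by evaluation (§4.3).

No fixed point or limit of relations is formed, and no relation has to be closed under limits. We do not use linearity or commutativity of the powerdomain, and we do not internalise evaluation in the model. The ingredients have classical sources, which we credit in §5.

## 2 SFPC and Its Two Semantics

### 2.1 Syntax

The types are

$$\tau,\sigma::=\alpha\mid\mathrm{Real}\mid1\mid\tau*\sigma\mid\{\ell_1\,\tau_1\mid\dots\mid\ell_m\,\tau_m\}\mid\tau\to\sigma\mid\mu\alpha.\sigma .$$

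Terms have closed types. For a closed recursive type $\tau=\mu\alpha.\sigma$ we write $\tau^\circ=\sigma[\alpha\mapsto\tau]$. We omit type annotations from terms.

A term is a variable, an abstraction $\lambda x.s$, or a *strict term* with *operands* $t_1,\dots,t_m$. The strict terms are:

- constructor terms $c(t_1,\dots,t_m)$, namely $()$, $(t_1,t_2)$, $\ell\,t_1$ and $\mathrm{roll}\,t_1$, where $\mathrm{roll}$ takes $\tau^\circ$ to $\tau$;
- primitives $\underline f(t_1,\dots,t_m):\mathrm{Real}$, for partial Borel functions $f:\mathbb R^m\rightharpoonup\mathbb R$, including the numerals when $m=0$;
- $\mathrm{sample}:\mathrm{Real}$, and $\mathrm{score}\,t_1:1$ for $t_1:\mathrm{Real}$;
- matches on an operand $t_1$ of real, unit, product, variant or recursive type;
- applications $t_1\,t_2$.

The closed *values* are generated by the constructors from numerals and closed abstractions. In a match, a value *selects* a branch $s$ and supplies *components* for its bound variables $\vec x$. A numeral selects one of two branches according to whether it is zero, and $\ell_j\,v$ selects the $j$th branch. The other matches have one branch. Numerals and $()$ have no components. The components of $(v,w)$ are $v,w$, and the component of $\ell\,v$ or $\mathrm{roll}\,v$ is $v$.

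### 2.2 Operational Semantics

Replacing the numerals of a term by distinct real variables gives its *template*. The set $\mathrm{Val}_\tau$ of closed values of type $\tau$ is thus a disjoint union of spaces $\mathbb R^m$, one for each template, and it carries the coproduct σ-algebra. We identify $\mathrm{Val}_{\mathrm{Real}}$ with $\mathbb R$.

We identify a measure $\nu$ with its integral, writing $\nu(\kappa)=\int\kappa\,\mathrm d\nu$ for measurable $\kappa$ with values in $[0,\infty]$. Dirac measures, composition with a kernel and the zero measure are then given by

$$(\mathrm{return}\,x)(k)=k(x),\qquad(\mu\gg\!=g)(k)=\mu\big(\lambda x.\,g(x)(k)\big),\qquad0(k)=0.\tag{1}$$

Figure 1 presents both semantics together.

---

$$(\lambda x.s){\Downarrow}=\mathrm{return}(\lambda x.s)\qquad⟦x⟧\gamma=\mathrm{return}\,\gamma(x)\qquad⟦\lambda x.s⟧\gamma=\mathrm{return}\big(\lambda a.⟦s⟧\gamma[x\mapsto a]\big)$$

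For a strict term $t$ with operands $t_1,\dots,t_m$:

$$\begin{aligned}t{\Downarrow}&=t_1{\Downarrow}\gg\!=\lambda v_1.\ \cdots\ t_m{\Downarrow}\gg\!=\lambda v_m.\ O(\vec v)\\ ⟦t⟧\gamma&=⟦t_1⟧\gamma\gg\!=\lambda a_1.\ \cdots\ ⟦t_m⟧\gamma\gg\!=\lambda a_m.\ D(\vec a)\end{aligned}$$

$$\begin{array}{l|l|l}
t&O(\vec v)&D(\vec a)\\ \hline
c(t_1,\dots,t_m)&\mathrm{return}\,c(\vec v)&\mathrm{return}\,⟦c⟧(\vec a)\\
\underline f(t_1,\dots,t_m)&\mathrm{return}\,f(\vec v)&\mathrm{return}\,f(\vec a)\\
\mathrm{sample}&\kappa\mapsto\int_0^1\kappa(r)\,\mathrm dr&k\mapsto\int_0^1k(r)\,\mathrm dr\\
\mathrm{score}\,t_1&\kappa\mapsto\lvert v_1\rvert\cdot\kappa(())&k\mapsto\lvert a_1\rvert\cdot k(\langle\rangle)\\
\mathrm{match}\ t_1\ \mathrm{with}\ \dots&s[\vec x\mapsto\vec w]{\Downarrow}&⟦s⟧\gamma[\vec x\mapsto\vec b]\\
t_1\,t_2&s[x\mapsto v_2]{\Downarrow}\ \text{ for }v_1=\lambda x.s&a_1(a_2)
\end{array}$$

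**Figure 1.** Evaluation and denotation. The entry for a primitive is $0$ where $f$ is undefined. In a match, $s$ is the selected branch, and $\vec w$ and $\vec b$ are the components of $v_1$ and $a_1$.

---

Evaluation is the supremum of an increasing sequence of s-finite kernels ${\Downarrow_i}$. We have $t{\Downarrow_0}=0$. For $i>0$, the kernel ${\Downarrow_i}$ follows Figure 1 and evaluates operands at index $i$. It evaluates the body $s$ in the last two rows at index $i-1$, except that matches on reals and on unit keep index $i$. By monotone convergence, ${\Downarrow}=\sup_i{\Downarrow_i}$ satisfies the equations of Figure 1 without indices.

For $\Gamma\vdash t,s:\tau$, the *contextual preorder* $t\precsim s$ means that $C[t]{\Downarrow}\le C[s]{\Downarrow}$ as measures on $\mathbb R$, for every closed program context $C$ of type $\mathrm{Real}$ whose hole accepts such terms. *Contextual equivalence* is $\precsim$ in both directions.

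### 2.3 Denotational Semantics

We recall the parts of the model's construction that we use [Vákár et al. 2019, §§3–5].

*Spaces.* The category $\omega\mathrm{Qbs}$ is bi-Cartesian closed. Its objects have underlying ω-cpos and its morphisms are Scott-continuous. Products, sums and spaces of morphisms have the usual elements, with order and lubs computed pointwise. The reals $\mathbb R$ are ordered discretely and the weights $\mathbb W=[0,\infty]$ linearly. The morphisms $\mathbb R^m\to\mathbb W$ are exactly the Borel functions [Heunen et al. 2017].

A *partial map* $X\rightharpoonup Y$ is a morphism $X\to Y_\bot$. Partial maps are ordered pointwise, the least one is the nowhere defined map $\bot$, and composition is continuous.

*Computations.* The strong monad $T$ assigns to $X$ a sub-ω-cpo of $\mathbb W^{\mathbb W^X}$. Its unit, bind and least element are again given by (1), where $k$ now ranges over morphisms $X\to\mathbb W$. A partial map $p:X\rightharpoonup Y$ induces the morphism

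$$p_*:TX\to TY,\qquad(p_*\mu)(k)=\mu(k\circ p),$$

where we set $k\circ p$ to $0$ wherever $p$ is undefined. This depends continuously on $p$, and $\mathrm{id}_*=\mathrm{id}$.

*Types.* Real, unit, product and variant types denote $\mathbb R$, the singleton, products and sums. Function types denote $⟦\tau\to\sigma⟧=(T⟦\sigma⟧)^{⟦\tau⟧}$. A recursive type denotes a bilimit, with an isomorphism $\mathrm{roll}:⟦\tau^\circ⟧\to⟦\tau⟧$ whose inverse is $\mathrm{unroll}$. The maps $⟦c⟧$ are the empty tuple, pairing, the injections and $\mathrm{roll}$. Elements select branches and have components just as values do.

The type formers act continuously on partial endomaps, preserving identities:

$$(p\otimes q)(a,b)=(pa,qb),\qquad\Big(\bigoplus_jp_j\Big)(\iota_ja)=\iota_j(p_ja),\qquad(p\Rightarrow q)(f)(a)=q_*\big(f(pa)\big).$$

The first two are undefined when a component is. In the third, the value is $0$ when $pa$ is undefined.

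An open type $\sigma$ denotes a functor. Suppose that $\theta$ assigns closed types to its variables, and that each $u_\alpha$ is a partial endomap of $⟦\theta\alpha⟧$. Placing $u_\alpha$ in both the covariant and the contravariant argument gives a partial endomap $\sigma\langle u\rangle$ of $⟦\sigma[\theta]⟧$. It is $u_\alpha$ at a variable and the identity at $\mathrm{Real}$ and $1$. At products, variants and function types it is given by $\otimes$, $\bigoplus$ and $\Rightarrow$. At recursive types, the action of the bilimit on morphisms is

$$(\mu\beta.\sigma)\langle u\rangle=\bigvee_ig_i,\qquad g_0=\bot,\qquad g_{i+1}=\mathrm{roll}\circ\sigma\langle u,\beta\mapsto g_i\rangle\circ\mathrm{unroll}.\tag{2}$$

As functors preserve identities, $\sigma\langle\,\rangle=\mathrm{id}$ for closed $\sigma$. This expresses the minimality of the chosen solutions.

*Terms.* Figure 1 defines morphisms $⟦t⟧:⟦\Gamma⟧\to T⟦\tau⟧$. Since bind and the other operations involved are morphisms, each clause is Scott-continuous in the denotations of the immediate subterms. A closed value $v$ also denotes an element $\hat v\in⟦\tau⟧$:

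$$\hat r=r,\qquad\widehat{c(v_1,\dots,v_m)}=⟦c⟧(\hat v_1,\dots,\hat v_m),\qquad\widehat{\lambda x.s}=\lambda a.⟦s⟧[x\mapsto a].$$

**Lemma 2.1.**

1. *Every closed value satisfies $v{\Downarrow}=\mathrm{return}\,v$ and $⟦v⟧=\mathrm{return}\,\hat v$.*
2. *If $\rho$ assigns closed values to some variables of $t$, then $⟦t[\rho]⟧\gamma=⟦t⟧(\hat\rho,\gamma)$.*
3. *If $⟦t⟧\le⟦s⟧$, then $⟦C[t]⟧\le⟦C[s]⟧$ for every program context $C$.*

*Proof.* Part 1 is an induction on $v$ using (1). An induction on terms shows that a denotation ignores variables that do not occur in the term. Together with part 1, this gives the variable case of part 2. Every other case of the induction on $t$ applies the same clause to equal denotations of subterms. Part 3 is an induction on $C$. Extra variables at the hole are ignored, and every clause is monotone. ∎

## 3 Truncating Recursive Types

We order pairs $(n,\tau)$, with $\tau$ closed, first by $n$ and then by the size of $\tau$. This order is well founded.

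**Definition 3.1.** The *truncations* $p_n^\tau:⟦\tau⟧\rightharpoonup⟦\tau⟧$ are defined by recursion on $(n,\tau)$. They are identities at $\mathrm{Real}$ and $1$, and

$$p_n^{\tau*\sigma}=p_n^\tau\otimes p_n^\sigma,\qquad p_n^{\{\ell_j\tau_j\}_j}=\bigoplus_jp_n^{\tau_j},\qquad p_n^{\tau\to\sigma}=p_n^\tau\Rightarrow p_n^\sigma .$$

At a recursive type $\tau$,

$$p_0^\tau=\bot,\qquad p_{n+1}^\tau=\mathrm{roll}\circ p_n^{\tau^\circ}\circ\mathrm{unroll}.$$

**Lemma 3.2.** *For every closed $\tau$, the maps $p_n^\tau$ form a chain with lub $\mathrm{id}$.*

*Proof.* Induction on $(n,\tau)$ gives $p_n^\tau\le p_{n+1}^\tau\le\mathrm{id}$. Let $e^\tau=\bigvee_np_n^\tau\le\mathrm{id}$. By continuity, the family $e$ satisfies the equations of Definition 3.1 with the indices erased, apart from the equation for $p_0$. We show by induction on open types $\sigma$, for all $\theta$ and $u$, that

$$u_\alpha\le e^{\theta\alpha}\text{ for all }\alpha\quad\Longrightarrow\quad\sigma\langle u\rangle\le e^{\sigma[\theta]}.$$

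For a variable this is the hypothesis, and at $\mathrm{Real}$ and $1$ both sides are identities. Products, variants and function types follow by monotonicity of $\otimes$, $\bigoplus$ and $\Rightarrow$.

For $\mu\beta.\sigma$, put $\tau=(\mu\beta.\sigma)[\theta]$, so that $\tau^\circ=\sigma[\theta,\beta\mapsto\tau]$. Consider the maps $g_i$ of (2). Clearly $g_0\le e^\tau$. If $g_i\le e^\tau$, the induction hypothesis for $\sigma$ gives

$$g_{i+1}\le\mathrm{roll}\circ e^{\tau^\circ}\circ\mathrm{unroll}=e^\tau .$$

Hence $\bigvee_ig_i\le e^\tau$, which completes the induction. For closed $\sigma$ the result reads $\mathrm{id}\le e^\sigma$. ∎

The *truncated denotation* $⟦t⟧_n:⟦\Gamma⟧\to T⟦\tau⟧$ is defined by the clauses of Figure 1, with two changes:

$$\begin{aligned}⟦\mathrm{roll}\,t⟧_n\gamma&=(p_n)_*\big(⟦t⟧_n\gamma\gg\!=\lambda a.\,\mathrm{return}(\mathrm{roll}\,a)\big),\\ ⟦\mathrm{match}\ t\ \mathrm{with}\ \mathrm{roll}\,x\to s⟧_n\gamma&=(p_n)_*\big(⟦t⟧_n\gamma\big)\gg\!=\lambda b.\,⟦s⟧_n\gamma[x\mapsto\mathrm{unroll}\,b].\end{aligned}$$

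The spaces $⟦\tau⟧$, the syntax and the evaluation kernel are unchanged.

**Corollary 3.3.** *For every term $t$, the morphisms $⟦t⟧_n$ form a chain with lub $⟦t⟧$.*

*Proof.* Induct on $t$. Each clause is continuous in the denotations of the subterms and in $p_n$. Replacing $p_n$ by its lub $\mathrm{id}$ restores the original clause. ∎

**Example 3.4.** Let $\tau=\mu\alpha.\alpha\to1$ and $w=\lambda x.\,\mathrm{score}\,2;(\mathrm{unroll}\,x)\,x$, where sequencing and $\mathrm{unroll}$ abbreviate matches. Then $w\,(\mathrm{roll}\,w)$ is the loop of §1.1. Let $f$ be the function that $w$ denotes at depth $n\ge1$, and put $a_j=p_j(\mathrm{roll}\,f)$. The loop's truncated denotation is $f(a_n)$. Each self-application consumes a level: $f(a_{j+1})\le2f(a_j)$ for $j\ge1$, and $f(a_1)=0$. So the loop denotes $0$ at every depth, and hence in the model.

## 4 Adequacy

### 4.1 Preliminaries: Comparing Computations by Tests

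Let $R\subseteq⟦\tau⟧\times\mathrm{Val}_\tau$ be any relation, and let $\bowtie$ be either $\le$ or $\ge$. A *$\bowtie$-test* for $R$ consists of a morphism $k:⟦\tau⟧\to\mathbb W$ and a measurable function $\kappa:\mathrm{Val}_\tau\to[0,\infty]$ such that $k(a)\bowtie\kappa(v)$ whenever $a\mathrel Rv$. For $\mu\in T⟦\tau⟧$ and a measure $\nu$ on $\mathrm{Val}_\tau$, define

$$\mu\mathrel{R^{\bowtie}}\nu\quad\iff\quad\mu(k)\bowtie\nu(\kappa)\ \text{ for every $\bowtie$-test }(k,\kappa)\text{ for }R .$$

The relation $R$ itself need not be measurable. We always have $0\mathrel{R^\le}\nu$ and $\mu\mathrel{R^\ge}0$. We say that a partial map $p$ *carries $R$ into $S$* if $pa\mathrel Sv$ whenever $a\mathrel Rv$ and $pa$ is defined.

**Lemma 4.1.**

1. *If $a\mathrel Rv$, then $\mathrm{return}\,a\mathrel{R^{\bowtie}}\mathrm{return}\,v$.*
2. *Let $g$ be a morphism and $h$ a kernel such that $g(a)\mathrel{S^{\bowtie}}h(v)$ whenever $a\mathrel Rv$. If $\mu\mathrel{R^{\bowtie}}\nu$, then $(\mu\gg\!=g)\mathrel{S^{\bowtie}}(\nu\gg\!=h)$.*
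3. *If $p$ carries $R$ into $S$ and $\mu\mathrel{R^\le}\nu$, then $p_*\mu\mathrel{S^\le}\nu$.*

*Proof.* Part 1 is the definition of a test. For parts 2 and 3, let $(k,\kappa)$ be a test for $S$. In part 2, the pair $\big(\lambda a.\,g(a)(k),\ \lambda v.\,h(v)(\kappa)\big)$ is a test for $R$, and we conclude by (1). In part 3, $(k\circ p,\kappa)$ is a test for $R$, since $k\circ p$ is $0$ where $p$ is undefined. ∎

Part 2, applied once for each operand, reduces the comparison of strict terms to the table in Figure 1. Once the operands are related, it suffices to relate $D(\vec a)$ to $O(\vec v)$ for related $a_i$ and $v_i$. We call this *passing to the entries*.

A family of relations $R_\tau\subseteq⟦\tau⟧\times\mathrm{Val}_\tau$ is *structural* if it is equality at $\mathrm{Real}$, relates $\langle\rangle$ to $()$, and satisfies

$$(a,b)\mathrel R(v,w)\iff a\mathrel Rv\text{ and }b\mathrel Rw,\qquad\iota_ia\mathrel R\ell_j\,v\iff i=j\text{ and }a\mathrel Rv .$$

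This places no condition on function types or recursive types.

**Lemma 4.2.** *Let $R$ be structural, and let $a_i\mathrel Rv_i$ for each operand of a strict term.*

1. *In the first four rows of Figure 1, excluding $\mathrm{roll}$, we have $D(\vec a)\mathrel{R^{\bowtie}}O(\vec v)$.*
2. *In a match on a non-recursive type, $a_1$ and $v_1$ select the same branch and have related components.*

*Proof.* Constructors return related results, so Lemma 4.1(1) applies. A primitive receives the same reals on both sides, so both entries return the same real or both are $0$. For $\mathrm{sample}$, integrate $k(r)\bowtie\kappa(r)$ over $[0,1]$. For $\mathrm{score}$, multiply $k(\langle\rangle)\bowtie\kappa(())$ by $\lvert a_1\rvert=\lvert v_1\rvert$. Part 2 is immediate from the definition. ∎

### 4.2 Soundness

Let $G$ be the structural family of all pairs $(\hat v,v)$.

**Lemma 4.3 (Soundness).** *Every closed term satisfies $⟦t⟧\mathrel{G^\ge}t{\Downarrow}$.*

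*Proof.* Since $(t{\Downarrow})(\kappa)=\sup_i(t{\Downarrow_i})(\kappa)$, it suffices to prove $⟦t⟧\mathrel{G^\ge}t{\Downarrow_i}$. We induct on $i$ and then on the size of $t$. The case $i=0$ is trivial, and abstractions follow from Lemma 4.1(1).

For a strict term, apply the induction hypothesis to the operands and pass to the entries, where $a_j=\hat v_j$. Lemma 4.2(1) covers the first four rows except $\mathrm{roll}$, and Lemma 4.1(1) covers $\mathrm{roll}$.

In the last two rows, the operational entry evaluates a term $s[\vec x\mapsto\vec w]$. By Lemma 2.1(2), the denotational entry is the denotation of that same term. Either the term is evaluated at index $i-1$, or it is a proper subterm of $t$ evaluated at index $i$. In both cases the induction hypothesis applies. ∎

### 4.3 A Logical Relation of Finite Depth

We define relations $R_{n,\tau}\subseteq⟦\tau⟧\times\mathrm{Val}_\tau$ by recursion on $(n,\tau)$, omitting the type when it is clear. At real, unit, product and variant types we use the structural clauses. At function types,

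$$f\mathrel{R_n}\lambda x.s\quad\iff\quad f(a)\mathrel{R_n^\le}s[x\mapsto w]{\Downarrow}\ \text{ whenever }a\mathrel{R_n}w .$$

At recursive types, $R_0$ is empty and

$$\mathrm{roll}\,a\mathrel{R_{n+1}}\mathrm{roll}\,v\quad\iff\quad a\mathrel{R_n}v .$$

The next lemma replaces the construction of an invariant relation.

**Lemma 4.4 (Transfer).** *At every closed type, $p_n$ carries $R_n$ into $R_{n+1}$, and $R_{n+1}$ into $R_n$.*

*Proof.* We prove both statements by induction on $(n,\tau)$. Let $(i,j)$ be $(n,n+1)$ or $(n+1,n)$. We show that $p_n$ carries $R_i$ into $R_j$. At $\mathrm{Real}$ and $1$, the two relations agree and $p_n=\mathrm{id}$. Products and variants follow componentwise.

*Function types.* Suppose that $f\mathrel{R_i}\lambda x.s$ and $a\mathrel{R_j}w$. We need $(p_nf)(a)\mathrel{R_j^\le}s[x\mapsto w]{\Downarrow}$. If $p_na$ is undefined, then $(p_nf)(a)=0$ and we are done. Otherwise the induction hypothesis at the argument type, in the direction from $j$ to $i$, gives $p_na\mathrel{R_i}w$. Hence

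$$f(p_na)\mathrel{R_i^\le}s[x\mapsto w]{\Downarrow}.$$

As $(p_nf)(a)=(p_n)_*\big(f(p_na)\big)$, the induction hypothesis at the result type and Lemma 4.1(3) give the claim.

*Recursive types.* If $n=0$, then $p_n$ is nowhere defined. Otherwise, $\mathrm{roll}\,a\mathrel{R_i}\mathrm{roll}\,v$ means $a\mathrel{R_{i-1}}v$. If $p_n(\mathrm{roll}\,a)=\mathrm{roll}(p_{n-1}a)$ is defined, the induction hypothesis at $(n-1,\tau^\circ)$ gives $p_{n-1}a\mathrel{R_{j-1}}v$. That is, $p_n(\mathrm{roll}\,a)\mathrel{R_j}\mathrm{roll}\,v$. ∎

**Lemma 4.5 (Fundamental).** *Fix $n$. Let $\Gamma\vdash t:\tau$, and suppose that $\gamma(x)\mathrel{R_n}\rho(x)$ for every $x$ in $\Gamma$. Then*

$$⟦t⟧_n\gamma\ \mathrel{R_n^\le}\ t[\rho]{\Downarrow}.$$

*Proof.* We induct on $t$, for all $\gamma$ and $\rho$.

*Variables.* Use Lemmas 2.1(1) and 4.1(1).

*Abstractions.* The induction hypothesis for the body $s$ says that $\lambda a.⟦s⟧_n\gamma[x\mapsto a]$ is $R_n$-related to $\lambda x.s[\rho]$. Apply Lemma 4.1(1).

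*The term $\mathrm{roll}\,t_1$.* If $a\mathrel{R_n}v$, then $\mathrm{roll}\,a\mathrel{R_{n+1}}\mathrm{roll}\,v$. So the induction hypothesis and Lemma 4.1(1,2) give

$$\big(⟦t_1⟧_n\gamma\gg\!=\lambda a.\,\mathrm{return}(\mathrm{roll}\,a)\big)\ \mathrel{R_{n+1}^\le}\ (\mathrm{roll}\,t_1[\rho]){\Downarrow}.$$

Applying $(p_n)_*$ on the left takes us to $R_n^\le$, by Lemmas 4.4 and 4.1(3).

*A match on a recursive type*, with operand $t_1$ and branch $s$. The induction hypothesis and Lemmas 4.4 and 4.1(3) give

$$(p_n)_*\big(⟦t_1⟧_n\gamma\big)\ \mathrel{R_{n+1}^\le}\ t_1[\rho]{\Downarrow}.$$

Every pair in $R_{n+1}$ at this type has the form $(\mathrm{roll}\,a,\mathrm{roll}\,v)$ with $a\mathrel{R_n}v$. The induction hypothesis for $s$ therefore applies to $\gamma[x\mapsto a]$ and $\rho[x\mapsto v]$. Conclude by Lemma 4.1(2).

*Other strict terms.* Apply the induction hypothesis to the operands and pass to the entries, where $a_i\mathrel{R_n}v_i$. Lemma 4.2(1) covers the first four rows. For a match, Lemma 4.2(2) lets us apply the induction hypothesis to the selected branch, with $\gamma$ and $\rho$ extended by the components. For an application, the required statement is the definition of $a_1\mathrel{R_n}v_1$, applied to $a_2\mathrel{R_n}v_2$. ∎

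### 4.4 The Adequacy Theorem

**Proposition 4.6.** *For every closed $t:\mathrm{Real}$ and every Borel function $k:\mathbb R\to[0,\infty]$, we have $⟦t⟧(k)=(t{\Downarrow})(k)$.*

*Proof.* At $\mathrm{Real}$, the relations $G$ and $R_n$ are equality, so $(k,k)$ is a test in both directions. Lemma 4.3, Corollary 3.3 and Lemma 4.5 give, in turn,

$$(t{\Downarrow})(k)\ \le\ ⟦t⟧(k)\ =\ \sup_n⟦t⟧_n(k)\ \le\ (t{\Downarrow})(k).\qquad∎$$

**Theorem 4.7 (Adequacy).** *Let $\Gamma\vdash t,s:\tau$. If $⟦t⟧\le⟦s⟧$, then $t\precsim s$. If $⟦t⟧=⟦s⟧$, then $t$ and $s$ are contextually equivalent.*

*Proof.* Let $C$ be a program context of type $\mathrm{Real}$, and let $k$ be the indicator function of a Borel set. By Proposition 4.6 and Lemma 2.1(3),

$$(C[t]{\Downarrow})(k)=⟦C[t]⟧(k)\le⟦C[s]⟧(k)=(C[s]{\Downarrow})(k).$$

The second statement follows by symmetry. ∎

### 4.5 Denotation and Evaluation at All Types

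On the way to adequacy, Vákár et al. state an equation between denotation and evaluation at every type. Theorem 4.7 does not need it, but one extra condition on $R_n$ recovers it.

**Theorem 4.8.** *For every closed $t:\tau$ and every morphism $k:⟦\tau⟧\to\mathbb W$,*

$$⟦t⟧(k)=\int k(\hat v)\ (t{\Downarrow})(\mathrm dv).$$

*Proof.* Put $\kappa(v)=k(\hat v)$. On the component of $\mathrm{Val}_\tau$ with template $u$, Lemma 2.1(1,2) identifies $\kappa$ with $\vec r\mapsto⟦u⟧(\vec r)(k)$. This is a morphism $\mathbb R^m\to\mathbb W$, so $\kappa$ is measurable. The pair $(k,\kappa)$ is a $\ge$-test for $G$, so Lemma 4.3 gives the inequality $\ge$.

For the converse, add the condition $f\le\widehat{\lambda x.s}$ to the definition of $f\mathrel{R_n}\lambda x.s$. Induction on $(n,\tau)$ then shows that $a\mathrel{R_n}v$ implies $a\le\hat v$. Since $k$ is monotone, $(k,\kappa)$ is a $\le$-test for $R_n$.

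The new condition has to be checked in two places. In the function case of Lemma 4.4, it holds because $p_nf\le f$. In the abstraction case of Lemma 4.5, we have $\gamma\le\hat\rho$, so Corollary 3.3 and Lemma 2.1(2) give

$$\lambda a.⟦s⟧_n\gamma[x\mapsto a]\ \le\ \lambda a.⟦s⟧\hat\rho[x\mapsto a]\ =\ \widehat{\lambda x.s[\rho]} .$$

Thus $⟦t⟧_n(k)\le(t{\Downarrow})(\kappa)$ for every $n$, and Corollary 3.3 finishes the proof. ∎

## 5 Related Work and Concluding Remarks

The theorem, language and model are due to Vákár et al. [2019]. Their proof constructs an invariant relation by a variant of the method of Pitts [1996], and Park and Staton [2026] take the same route for a lazy language. Ehrhard and Tasson [2019] adapt Pitts's method to probabilistic coherence spaces. Lindenhovius et al. [2021] identify the existence of the relation as the main difficulty in their adequacy proof.

We share with this line of work the use of minimality (Lemma 3.2, a standard fact) and a fundamental lemma in the style of Plotkin [1977]. Lemma 4.4 is a finite form of the inductive step by which Pitts compares his two relations. We dispense with the lattice of limit-closed relations, the action of open types on it, and the fixed-point construction. The cost is two modified clauses and Corollary 3.3.

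Relations on the finite stages of a recursive domain go back to Reynolds [1974], who passes to their limit. Inserting projections into the interpretation of terms is the idea of Wadsworth [1976] and Hyland [1976]. They analyse the resulting labelled terms by a reduction theory of their own, whereas we compare a truncated denotation directly with the evaluation of the original program. Pagani et al. [2014] and Tsukada and Asada [2024] prove adequacy for quantum languages by finite approximation, using auxiliary terminating calculi that bound recursion or the number of uses of a term.

Devriese et al. [2017] approximate a universal type by its finite unfoldings to prove a compiler fully abstract. Their coercions between depths play a role close to that of Lemma 4.4. Their relation is step-indexed in the sense of Appel and McAllester [2001]. Our index bounds only the unfolding of types, and the evaluation on the right of $R_n^\le$ is unbounded.

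Comparing computations through related continuations is ⊤⊤-lifting [Katsumata 2005]. Goubault-Larrecq [2019] uses it for probabilistic adequacy. Here it serves for both inequalities and removes any need for measurable relations.

The contribution of this paper is the combination of these ideas: a single finite stage of the relation is already invariant for a truncated interpretation, and this suffices for adequacy. We are not aware of an earlier adequacy proof organised in this way. The argument does not produce an invariant relation for the untruncated model, so Pitts's construction remains the tool to use when that relation is itself the goal.
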